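\documentclass[prl,amsmath,preprint]{revtex4}
\usepackage{amssymb}
\begin{document}

\title{Ballistic broadening of optical pulses in randomly birefringent
optical fibers with nonzero average dispersion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pulse propagation is considered in a fiber with Kerr nonlinearity,
polarization-mode dispersion, random dispersion and a dispersion map with
nonzero average. It is proved that the averaged square of the pulse width
grows at least as the square of the distance. This holds for any input pulse,
any map strength, either sign of the average dispersion and arbitrarily weak
random dispersion. For a dispersion-shifted fiber with zero average dispersion
an explicit bound is found, which shows that nonlinearity forces diffusive
broadening even without polarization-mode dispersion.
\end{abstract}

\maketitle

Polarization-mode dispersion (PMD) and random group-velocity dispersion broaden
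optical pulses, while Kerr nonlinearity can hold a pulse together as an
ordinary or a dispersion-managed soliton \cite{GT}. The decay of solitons under
weak disorder has been calculated by perturbative, mean field and variational
methods \cite{ACF,LK,CGM,ANB}. Rigorous work on the white-noise models has
addressed existence of solutions and the diffusion approximation
\cite{dBD,DT,dBG}, and decay of small solutions for high powers of nonlinearity
\cite{DGM}. For pulses of arbitrary amplitude, Lushnikov \cite{L} showed that at
zero average dispersion PMD makes the averaged square of the width grow at least
linearly with distance. He left open the cases of nonzero average dispersion and
of dispersion management, where the virial theorem contains terms of indefinite
sign. Here that problem is solved for every dispersion map with nonzero average,
and the growth is found to be at least quadratic. The indefinite terms form the
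total pressure of the pulse, and the main step is to show that its average over a
long piece of fiber is nonnegative up to a small error. This step borrows from
many-body scattering theory the idea of a convex weight which is flat on clusters
\cite{Graf,Der}. In the present problem there are no particles and no conserved
energy, and the weight is constructed from the pulse itself.

The model is the averaged vector nonlinear Schr\"odinger equation of
Ref.~\cite{L}, with a deterministic part added to the dispersion:
\begin{equation}\label{vnls}
i\Psi_z+i\sum_{j=1}^3m_j(z)\sigma_j\Psi_t+d(z)\Psi_{tt}+c(z)N(\Psi)=0,
\qquad d=\bar d+s'(z)+\xi(z).
\end{equation}
Here $z$ is the distance, $t$ is the retarded time, $\sigma_j$ are the Pauli
matrices, and $N_\alpha=V_\alpha\Psi_\alpha$ with
$V_{1,2}=|\Psi_{1,2}|^2+\frac23|\Psi_{2,1}|^2$. The integrals $W_0=\int\xi\,dz$
and $W_j=\int m_j\,dz$ are independent Brownian motions with variances $Dz$ and
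$M_jz$, where $D>0$ and $M_j\ge0$. Products with noise are taken in the
Stratonovich sense, and $M=\sum M_j$. The functions $c,s,s'$ are deterministic
and bounded, with $s(0)=0$. This includes any periodic dispersion map and any
periodic pattern of loss and amplification.

Let $p=-i\partial_t$, and let $\|\cdot\|$ be the $L^2(dt)$ norm. Put
\begin{gather*}
P=\|\Psi\|^2,\quad J=(\Psi,p\Psi),\quad X=\|p\Psi\|^2,\quad K^2=P+X,\\
Q=(\Psi,t\Psi),\quad A=\|t\Psi\|^2,\quad T^2=A/P-Q^2/P^2 .
\end{gather*}
The input is any nonzero pulse with finite $K$ and $A$. The quantities $P$ and
$J$ are conserved. The width $T$ is measured from the center of each realization,
so it contains no timing jitter and does not exceed the width $T_{RMS}$ of
Ref.~\cite{L}. With $\langle\ldots\rangle$ the ensemble average, the main result
is
\begin{equation}\label{main}
\bar d\ne0\quad\Longrightarrow\quad
\lim_{z\to\infty}\frac{\langle T^2(z)\rangle}{z^2}\ \text{ exists and lies in }(0,\infty].
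\end{equation}
The exponent cannot be raised, since for $c=0$ the limit is
$4\bar d^{\,2}(X/P-J^2/P^2)$. Below, $C$ denotes constants which depend only on
$P,D,M,\bar d$ and the bounds on $c,s,s'$.

For a real symbol $o(z,t,p)$ write $[o]=(\Psi,o\Psi)$, with Weyl ordering. The
It\^o formula gives
\begin{align}\label{ito}
d[o]={}&\big[o_z+2(\bar d+s')p\,o_t+(2Dp^2+M/2)o_{tt}\big]dz
+2\,{\rm Re}(o\Psi,icN)\,dz\nonumber\\
&+2[p\,o_t]\,dW_0+\textstyle\sum_j[\sigma_jo_t]\,dW_j .
\end{align}
Let $y=\sum_\alpha V_\alpha|\Psi_\alpha|^2$, $Y=\int y\,dt$ and
$J_\alpha={\rm Re}\,\Psi_\alpha^*p\Psi_\alpha$. For $o=a(t)$, $a(t)p$ and
$a(t)p^2$ the nonlinear term of Eq.~(\ref{ito}) equals, respectively,
\begin{equation}\label{nl}
0,\qquad-\frac c2\int a_t\,y\,dt,\qquad
2c\int a\sum_\alpha J_\alpha\partial_tV_\alpha\,dt .
\end{equation}
For symbols quadratic in $t$ and $p$, these formulas are justified by the usual
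cutoffs and the moment bounds obtained next.

First one needs the smoothing produced by random dispersion, in the spirit of
Refs.~\cite{dBD,DT}. Fix an interval $I$ of length at least $1$ and numbers
$\Lambda,r\ge1$, $\mu>0$. Let $\Pi_\Lambda$ be a smooth frequency cutoff with
values in $[0,1]$, equal to $1$ for $|p|\le\Lambda$ and to $0$ for
$|p|\ge2\Lambda$. Put $\Phi=\Pi_\Lambda\Psi$, $\Phi_1=\Pi_{\Lambda/6}\Psi$ and
$\Phi_0=\Pi_{\Lambda/24}\Psi$. Let $\Omega(z)$ be the set of $t$ such that
$\int_{|t'-t|\le r}|\Psi(z',t')|^2dt'\le\mu$ for all $z'\in[z-1,z]\cap I$. Define
\begin{align*}
\Xi={}&1+\|\Psi\|_\infty^4+\frac{\|\Psi_t\|_6^6}{K^6}
+\sum_{F=\Psi,\Phi}\frac{\|\partial_t(F\otimes F^*)\|^2}{K}\\
&+\frac{\Lambda}{K^2}\sum_{\Gamma=\Psi-\Phi,\,\Psi-\Phi_1}
\big\||\Phi_0|(|\Gamma_t|+\Lambda|\Gamma|)\big\|^2
+\frac{\int_{\Omega(z)}|\Psi|^6dt}{\mu^2+K^4/r^2}.
\end{align*}
The claim is that the solution is global and that, uniformly in $\Lambda,r,\mu$,
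\begin{equation}\label{smooth}
\int_I\langle K^2\Xi\rangle dz\le C\int_I\langle K^2\rangle dz .
\end{equation}

Consider a linear wave $U(z,z')f$, where $f$ is determined by the noise up to
$z'$, and $0<z-z'\le1$. The propagator is $U=e^{-i\Delta p^2}{\cal V}(p)$, where
$\Delta=\int_{z'}^zd$ and the unitary matrix ${\cal V}$ is generated by PMD. The
variables $\Delta$ and ${\cal V}$ are independent of each other and of the past.
The density of $\Delta$ is at most $C(z-z')^{-1/2}$, which is integrable in $z$.
Averages over $\Delta$ are therefore controlled by the Strichartz estimates
\cite{Caz} and the bilinear identity \cite{OT} for $f_u=e^{-iup^2}f$:
\begin{gather*}
\int\|f_u\|_\infty^4du\le C\|f\|^4,\qquad\int\|f_u\|_6^6du\le C\|f\|^6,\\
\int\|\partial_t^m(f_u\otimes g_u^*)\|^2du
=C\iint|k-k'|^{2m-1}|\hat f(k)|^2|\hat g(k')|^2dk\,dk',\quad m=0,1 .
\end{gather*}
The right sides are not changed by ${\cal V}$. For linear waves with
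$\|f\|\le C$ and $\|f\|_{H^1}\le CK$, they bound the averaged $z$-integral of
every term of $\Xi$ except the last one.

For the last term take smooth bumps $\chi_x(t)=\chi((t-x)/r)$ with support of
length $r$. Plancherel's theorem in $x$ and
$\langle|\partial_pU|^2\rangle\le C(1+p^2)$ give
$r^{-1}\int\langle\|(\chi_xU-U\chi_x)f\|^2\rangle dx\le CK^2/r^2$. The fourth
power of the sup norm of this commutator is at most $CK^2$. Apply the $L^6$
estimate to $U\chi_xf$ for those $x$ with $\|\chi_xf\|^2\le C\mu$, and integrate
with $dx/r$. This gives the bound $C(\mu^2+K^4/r^2)$ for the averaged integral of
$|Uf|^6$ over the points $t$ with $\int_{|t'-t|\le r}|f|^2dt'\le C\mu$.

To pass to Eq.~(\ref{vnls}), which is locally solvable in $H^1$ by contraction,
start at the left end $\kappa_0$ of $I$ and define stopping distances by
$\int_{\kappa_n}^{\kappa_{n+1}}(1+\|\Psi\|_\infty^2)dz=1$. Since
$|X_z|\le C\|\Psi\|_\infty^2X$, the norm $K$ changes by a bounded factor on each
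piece. On such a piece Duhamel's formula reads
\[
\Psi(z)=\int_{[\kappa_n,z]}U(z,z')f(z')\,\nu(dz'),\qquad
\nu=\delta_{\kappa_n}+\|\Psi\|_\infty^2dz',
\]
where $f$ is adapted, $|f|\le C|\Psi|$, $|f_t|\le C|\Psi_t|$, and $\nu$ has mass
at most $2$. Insert this into $\Xi$ and use Jensen's inequality with $\nu$, or
with $\nu\otimes\nu$ in the bilinear terms. Then condition on the noise up to the
source point, or up to the later of the two source points. The linear bounds show
that $\int_{\kappa_n}^{\kappa_{n+1}}\Xi\,dz$ has conditional average at most $C$,
given the noise up to $\kappa_n$.

If $\kappa_{n+1}-\kappa_n\le\beta\le1/2$, then
$\int\|\Psi\|_\infty^4dz\ge1/(4\beta)$ on that piece. This event thus has
conditional probability at most $C\beta$. Hence the number of pieces in a bounded
interval has all exponential moments. The solution is global, and the conditional
average of $\sup_{[z,z+2]}K^m$ is at most $C_mK^m(z)$. By Eq.~(\ref{ito}), $A$
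also has all moments. The conditional mean length of each piece is bounded below,
so $\sum_{\kappa_n\in I}\langle K^2(\kappa_n)\rangle\le C\int_I\langle K^2\rangle dz$.
This proves Eq.~(\ref{smooth}).

Put $\Theta_F=K+K\|F\|_\infty\|\partial_t(F\otimes F^*)\|$ for $F=\Psi,\Phi$, and
$\Theta=\Theta_\Psi$. Equation (\ref{nl}) and Young's inequality give
\begin{equation}\label{theta}
Y+|X_z|\le C\Theta,\qquad\Theta_F^{4/3}\le CK^2\Xi .
\end{equation}
Thus the nonlinear terms are of lower order than $K^2$ on average. Also, for $z$
in any interval $I'$ of length $L$,
\begin{equation}\label{slow}
K^2(z)\le\frac1L\int_{I'}K^2dz'
+CL^{1/4}\Big(\int_{I'}\Theta^{4/3}dz'\Big)^{3/4}.
\end{equation}

Before turning to Eq.~(\ref{main}), consider the setting of Ref.~\cite{L}, namely
$\bar d=0$, $s=0$, $c\ge0$. Take an input with $Q=0$ and $[tp]\le0$, for example
an unchirped pulse. Put $u=\langle T^2\rangle$, $B=[tp]-QJ/P$ and
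$M'=M-\max_jM_j$. Equation (\ref{ito}) and $\sum_j[\sigma_j]^2\le P^2$ give
\[
u_z\ge M'+\frac{4D}{P}\langle X-J^2/P\rangle,\qquad
\langle B\rangle_z=-\frac c2\langle Y\rangle .
\]
Comparison with the parabolic profile of the same power and width gives
$\int|\Psi|^4dt\ge3P^2/(5\sqrt5\,T)$. Since $y\ge\frac56|\Psi|^4$, it follows that
$Y\ge P^2/(2\sqrt5\,T)$. As $u$ is nondecreasing, Jensen's inequality yields
$-\langle B(z')\rangle\ge P^2(80u(z))^{-1/2}\int_0^{z'}c$ for $z'\le z$. Combining
this with $\langle B\rangle^2\le Pu\langle X-J^2/P\rangle$, one obtains for all $z$
\begin{equation}\label{cubic}
u(z)^2\big(u(z)-u(0)-M'z\big)\ge\frac{DP^2}{20}\int_0^z\Big(\int_0^{z'}c\Big)^2dz' .
\end{equation}
The same steps without subtracting the center give Eq.~(\ref{cubic}) for
$u=\langle T_{RMS}^2\rangle=\langle A\rangle/P$, with $M$ in place of $M'$. For
constant $c>0$ this strictly raises the guaranteed diffusion coefficient $M$ of
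Ref.~\cite{L}. Without PMD it gives $u\ge(Dc^2P^2/60)^{1/3}z$, whereas the
identity of Ref.~\cite{L} and the uncertainty relation give only growth as
$z^{1/2}$.

Now let $\bar d\neq0$. Rescaling of $z$ and complex conjugation reduce the
problem to $\bar d=1/2$, with $c$ of any sign. Put $v=t/z$, $H=\|v\Psi\|$ and
$e(z)=\langle K^2+H^2\rangle$. Define the pressure relative to a uniform
expansion by
\begin{equation}\label{press}
\theta[\Psi]=|(p-v)\Psi|^2-\frac c2y
-4sc\sum_\alpha\big(J_\alpha-v|\Psi_\alpha|^2\big)\partial_tV_\alpha,\qquad
{\cal T}[\Psi]=\int\theta[\Psi]\,dt .
\end{equation}
Because $\int v\,y_t\,dt=-Y/z$, one has the crude bound
\begin{equation}\label{crude}
{\cal T}[\Psi]\ge\|(p-v)\Psi\|^2-C\Theta .
\end{equation}
Take a window $I=[z_0,z_0+\tau]$ with $C\le\tau\le z_0^{1/2}$. Let
$\lambda=z/z_0$, and let $\bar e\ge P$ be the mean of $e$ over $I$. The central
estimate is that, for an absolute constant $\epsilon>0$,
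\begin{equation}\label{key}
\int_I\langle{\cal T}[\Psi]\rangle\frac{dz}{\lambda}\ge-C\tau^{1-\epsilon}\bar e .
\end{equation}

To prove it, let $q=\lfloor\tau^\delta\rfloor$ with a small absolute constant
$\delta$, and choose
\[
h=\tau q^{-100},\quad r=\tau q^{-60},\quad\ell=\tau q^{-54},\quad
\mu=C_1q^{-6},\quad\Lambda=\tau^{19/20}.
\]
The constant $C_1$ is fixed below. Write $a\prec b$, or $a=O_\prec(b)$, if
$|a|\le Cq^nb$ for an absolute exponent $n$. For small $\delta$, a gain
$\tau^{-1/20}$ outweighs all the powers of $q$ that occur.

In Eq.~(\ref{ito}) for $A$ the drift is at most $C(K\sqrt A+K^2)$, and the noise
coefficients are at most $CK\sqrt A$. The Burkholder--Davis--Gundy inequality
then gives
$\langle\sup_IA\rangle\le C\int_I\langle A/\tau+\tau K^2\rangle dz$, so that
$\langle\sup_IH^2\rangle\le C\bar e$. Together with Eq.~(\ref{smooth}), this shows
that outside an event of probability $C\bar e/q$
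\begin{equation}\label{good}
\int_IK^2\Xi\,dz\le q\tau,\qquad\sup_IH^2\le q,\qquad\sup_IK^2\le C(q\tau)^{4/5}.
\end{equation}
The third bound follows from the first by Eq.~(\ref{slow}) with
$L=(q\tau)^{1/5}$. Assume Eq.~(\ref{good}) until further notice.

The truncated field $\Phi$ obeys Eq.~(\ref{vnls}) with the nonlinearity
$N(\Phi)+R$, where
\[
R=\Pi_\Lambda\big(N(\Psi)-N(\Phi_1)\big)-\big(N(\Phi)-N(\Phi_1)\big).
\]
All the truncations, and $\Psi$ itself, differ from $\Phi_0$ by at most
$CK\Lambda^{-1/2}$ in the sup norm. Using the bilinear term of $\Xi$ one gets
\begin{equation}\label{R}
\|R\|\le C(K/\Lambda)^{3/2}\,\Xi^{1/2}+CK^3\Lambda^{-2}\prec\tau^{-11/10}K\,\Xi^{1/2}.
\end{equation}
With $\Gamma=\Psi-\Phi$, the integrals of $\sum J_\alpha\partial_tV_\alpha$ for
$\Psi$ and for $\Phi$ differ by at most
\[
C\|\Psi\|_\infty K\Big(K\|\Gamma\|_\infty+\big\|(|\Psi|+|\Phi|)\Gamma_t\big\|\Big)
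\le CK^3\Lambda^{-1/2}\,\Xi .
\]
The values of $Y$ differ by at most $CK^2/\Lambda$. Finally
$\|(p-v)\Phi\|\le\|(p-v)\Psi\|+C/z$. Therefore
\begin{equation}\label{compare}
{\cal T}[\Psi]\ge{\cal T}[\Phi]-O_\prec(\tau^{-1/20}K^2\Xi).
\end{equation}

The next step is a coarse-grained virial theorem for $\Phi$. Until the end of the
proof of Eq.~(\ref{key}), $[o]$, $y$ and $\theta$ refer to $\Phi$. Let $\eta$ be a
smooth even probability density of scale $r$, supported in $[-r,r]$. For any
$\psi$ with $\|\psi\|\le C\ell^{5/2}$ put $\zeta=\lambda\,(\eta*\psi)(t/\lambda)$.
Then $\partial_t^m\zeta\prec\tau^{2-m}$, and
\[
[\zeta]=\int\psi(x)\varrho(z,x)\,dx,\qquad
\varrho(z,x)=\lambda\int\eta(t/\lambda-x)|\Phi|^2dt .
\]
The function $\zeta$ is homogeneous of degree one in $(z,t)$. With
${\cal D}=\partial_z+p\partial_t$, this implies
\[
\gamma\equiv{\cal D}\zeta=\zeta/z+(p-v)\zeta_t,\qquad
\gamma_t=(p-v)\zeta_{tt},\qquad{\cal D}\gamma=(p-v)^2\zeta_{tt}.
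\]
The dispersion map is removed by passing from $o$ to $\tilde o=o-2sp\,o_t$. The
linear drift of $\tilde o$ in Eq.~(\ref{ito}) is the symbol
\begin{equation}\label{drift}
{\cal D}o-2sp\,\partial_t{\cal D}o-4ss'p^2o_{tt}+(2Dp^2+M/2)\tilde o_{tt}.
\end{equation}
Both $\Phi$ and $v\Phi$ have frequencies below $2\Lambda$. Distributing the
factors $p$ and $v$ between the two copies of $\Phi$ gives, for $j\le2$,
\begin{equation}\label{rule}
[p^iv^j\partial_t^m\zeta]\prec\tau^{2-m}\Lambda^{\max(i+j-2,0)}K^2,
\end{equation}
and $K^2$ can be replaced by $K$ when $i+j\le1$. The same holds with a Pauli
matrix inserted.

For $o=\gamma$, each term of Eq.~(\ref{drift}) after the first has either
$m\ge\max(3,i+j)$, or $m\ge\max(2,i+j)$ and a factor $1/z$. These terms are
$O_\prec(K^2\Lambda/\tau)$. The first term gives
$\int\zeta_{tt}|(p-v)\Phi|^2dt-\frac14[\zeta_{tttt}]$. By Eq.~(\ref{nl}), the
nonlinearity supplies the other two terms of $\int\zeta_{tt}\theta\,dt$ and the
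remainder $sc\int(v\zeta_{tt})_ty\,dt\prec K^2/\tau$. The source $R$ adds
$O_\prec(\tau K\|R\|)$. For $o=\zeta$ the same rules give the drift
$[\tilde\gamma]+O_\prec(K^2+\tau^2\|R\|)$, and $[\tilde\zeta-\zeta]\prec\tau K$.

The noise coefficients are $O_\prec(K^2)$ for $\tilde\gamma$ and
$O_\prec(\tau K)$ for $\tilde\zeta$. They are linear in $\psi$, so the stochastic
integrals can be regarded as martingales with values in $L^2(dx)$. Stop them when
one of the bounds (\ref{good}), taken over $[z_0,z]$, first fails. Their
quadratic variations are then $O_\prec(\tau^{9/5})$ and $O_\prec(\tau^3)$. By
Doob's inequality they are $O_\prec(\tau^{9/10})$ and $O_\prec(\tau^{3/2})$,
outside a further event of probability $1/q$. Discard that event as well. Then,
simultaneously for all $\psi$ and all $z',z''\in I$,
\begin{align}
[\zeta]\Big|_{z'}^{z''}&=\int_{z'}^{z''}[\tilde\gamma]\,dz+O_\prec(\tau^{39/20}),\label{first}\\
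[\tilde\gamma]\Big|_{z'}^{z''}&=\int_{z'}^{z''}\!\!\int\zeta_{tt}\theta\,dt\,dz+O_\prec(\tau^{19/20}).\label{second}
\end{align}
In particular, $\psi$ may now be chosen depending on the realization.

The choice is made by minimizing over functions $\psi\in L^2$ with $\psi''\le1$:
\begin{equation}\label{min}
{\cal I}(z)=\min_\psi\Big\{\int\psi\varrho(z,x)\,dx+\frac{\|\psi\|^2}{2\ell^3}\Big\}.
\end{equation}
The constraint set is closed and convex, so a minimizer exists. It is
nonpositive, because $\min(\psi,0)$ is also admissible. The function
$\phi=x^2/2-\psi$ is convex, so that
$\psi(x+x')\le\psi(x)+\psi'(x)x'+x'^2/2$. If $\psi(x)=-b$, then $\psi\le-b/2$ on
an interval of length $\sqrt b$. Hence $b=\|\psi\|_\infty$ satisfies
$b^{5/2}/4\le\|\psi\|^2\le4P\ell^3b$, where ${\cal I}\le0$ and $\int\varrho\le2P$
were used. Taking $x'=-\psi'(x)$ also gives $|\psi'|\le\sqrt{2b}$. Thus
\begin{equation}\label{psi}
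|\psi|+|{\cal I}|\le C\ell^2,\qquad|\psi'|\le C\ell,\qquad\|\psi\|\le C\ell^{5/2}.
\end{equation}

The essential property is that $\phi$ can bend only where the pulse is dilute.
Let $x_0$ lie in the support of the measure $\phi''$. Let $g$ be the chord of
$\phi$ over $[x_0-20r,x_0+20r]$ minus $\phi$, extended by zero. On that interval
$g$ is concave and not identically zero, so $g\ge\frac14\max g$ on its middle
half. The variation $\psi-\beta g$ is admissible for $0\le\beta\le1$. Minimality
gives $\int g\varrho\le\ell^{-3}\int g|\psi|\le C\ell^{-1}\int g$, and so
\begin{equation}\label{dilute}
\int_{|x-x_0|\le10r}\varrho\,dx\le Cr/\ell=Cq^{-6}.
\end{equation}

Let $z_n=z_0+nh$ for $2\le n<q^{100}$, and let $\psi_n$ be the minimizer at
$z_n$. For this weight $\zeta_{tt}=(1-w_n)/\lambda$, where
$w_n=(\eta*\phi_n'')(t/\lambda)$ and $0\le w_n\le Cq^6$ by Eq.~(\ref{psi}). Use
$\psi_n$ as a trial function in Eq.~(\ref{min}) at $z_n\pm h$. With
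$\omega_n=\max(h-|z-z_n|,0)$, Eqs.~(\ref{first}) and (\ref{second}) give
\begin{equation}\label{d2}
{\cal I}(z_n+h)-2{\cal I}(z_n)+{\cal I}(z_n-h)\le
\int\frac{\omega_n}{\lambda}\Big({\cal T}[\Phi]-\int w_n\theta\,dt\Big)dz
+O_\prec(\tau^{39/20}).
\end{equation}
It remains to bound $\int w_n\theta\,dt$ from below.

Call $n$ regular if $\int_{z_n-2h}^{z_n+h}(K+H)dz\le rq^{-6}$. For such $n$,
apply Eq.~(\ref{first}) with $\psi$ equal to $\ell^2$ times the indicator of
$|x-x_0|\le10r$. For this weight
$|[\tilde\gamma]|\le C\ell^2(K+H)/r+O_\prec(K^2)$. Hence the bound (\ref{dilute})
persists on $[z_n-2h,z_n+h]$, with a larger constant. Since
$\|\Psi-\Phi\|\le K/\Lambda$, both $\Phi$ and $\Psi$ have power at most $Cq^{-6}$
in the region $|t/\lambda-x_0|\le9r$.

It follows that the support of $w_n$ lies in $\Omega(z)$ for $|z-z_n|\le h$, once
$C_1$ is large. Indeed, if $|t|\le rz_0$, then $t/\lambda$ moves by at most $r$
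over a unit distance. If $|t|>rz_0$, the power near $t$ is at most $CH^2/r^2$.

Write $\eta_0=\eta(t/\lambda-x_0)$. Since
$|\partial_t|\Phi|^2|\le2|\Phi||(p-v)\Phi|$,
\[
\int\eta_0|\Phi|^4dt\le\mu\sup_t\eta_0|\Phi|^2
\le\mu\int\big(|\partial_t\eta_0||\Phi|^2+2\eta_0|\Phi||(p-v)\Phi|\big)dt .
\]
Integration against $\phi_n''(dx_0)$ gives
\[
\frac{|c|}2\int w_ny\,dt\le\frac12\int w_n|(p-v)\Phi|^2dt+Cq^6(\mu^2+\mu/r).
\]
The last term of Eq.~(\ref{press}) is at most
$\frac12|(p-v)\Phi|^2+C|\Phi|^4|\Phi_t|^2$ in modulus. Next,
$K^4/r^2\le\mu^2$ and $\|\Psi-\Phi\|_6^6\le CK^6\Lambda^{-4}\le\mu^2$, so that
$\int_{\Omega(z)}|\Phi|^6dt\le C\mu^2\Xi$. By H\"older's inequality, for regular
$n$,
\begin{equation}\label{reg}
\int w_n\theta\,dt\ge-Cq^6\mu^{4/3}K^2\Xi\ge-Cq^{-2}K^2\Xi .
\end{equation}
By Eq.~(\ref{good}), the integral of the right side over $I$ is at least
$-C\tau/q$.

For irregular $n$ one uses $\int w_n\theta\,dt\ge-Cq^{13/2}\Theta_\Phi$. Since
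$\int_I(K+H)dz\le2q^{1/2}\tau$, the irregular steps have total length at most
$Cq^{13/2}\tau h/r=Cq^{-67/2}\tau$. By Eq.~(\ref{theta}), their loss is at most
$Cq^{13/2}(q\tau)^{3/4}(q^{-67/2}\tau)^{1/4}\le C\tau/q$.

Now sum Eq.~(\ref{d2}) over $n$ and divide by $h$. The left side telescopes and
is at least $-C\ell^2/h=-C\tau q^{-8}$. The function $h^{-1}\sum\omega_n$ equals
$1$ on $I$, except on end pieces of total length $3h$, where it lies in $[0,1]$.
Use Eq.~(\ref{compare}), and complete the end pieces with Eq.~(\ref{crude}). One
finds $\int_I{\cal T}[\Psi]dz/\lambda\ge-C\tau/q$ outside the discarded events.
These have total probability at most $C\bar e/q$. By Eqs.~(\ref{crude}),
(\ref{theta}) and (\ref{smooth}), they lower the average by at most
$C(\tau\bar e)^{3/4}(\tau\bar e/q)^{1/4}$. This proves Eq.~(\ref{key}) with
$\epsilon=\delta/4$.

The growth law follows from Eq.~(\ref{key}) through a version of the
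pseudoconformal identity \cite{Caz}. Put $\tilde t=t-2sp$ and
\[
E=\frac{\langle\|\tilde t\,\Psi\|^2\rangle}{2z},\qquad
{\cal G}=\frac12\Big(X-\|(p-\tilde t/z)\Psi\|^2\Big),\qquad G=\langle{\cal G}\rangle .
\]
Equations (\ref{ito}) and (\ref{nl}) give
\begin{equation}\label{EG}
E_z=G+\frac{2D\langle X\rangle+MP/2+O(\langle\Theta\rangle)}{z},\qquad
G_z=\frac{\langle{\cal T}[\Psi]\rangle}{z}+O\Big(\frac{e+\langle\Theta\rangle}{z^2}\Big).
\end{equation}
On a window, $\int_I\langle\Theta\rangle dz\le C\tau\bar e^{3/4}$ and
$|G-G(z_0)|\le C\tau\bar e/z_0$. The definition of $G$ implies
$e\le P+6G+5\langle\|(p-v)\Psi\|^2\rangle+Ce/z$. Hence Eqs.~(\ref{crude}) and
(\ref{key}) give two bounds on the increment $\Delta G$ over $I$:
\[
\Delta G\ge\frac{\tau}{z_0}\Big(\frac{\bar e}{10}-C(1+|G(z_0)|)\Big),\qquad
\Delta G\ge-C\frac{\tau^{1-\epsilon}}{z_0}\,\bar e .
\]
Take their convex combination, with the weight of the first equal to a large
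multiple of $\tau^{-\epsilon}$. The unknown $\bar e$ then enters with the good
sign:
\begin{equation}\label{rec}
\Delta G\ge\frac{\tau^{1-\epsilon}}{z_0}\Big(\bar e-C(1+|G(z_0)|)\Big).
\end{equation}
Cut $[z_*,z]$ into windows with $\tau$ comparable to $z_0^{1/4}$ and iterate. For
$z_*\ge C$ and $z\ge2z_*$ one obtains
\begin{equation}\label{mono}
G(z)\ge G(z_*)-Cz_*^{-\epsilon/4}(1+|G(z_*)|).
\end{equation}
Therefore $G$ has a limit $G_\infty\in(-\infty,\infty]$.

The first of Eqs.~(\ref{EG}), with $\Theta$ absorbed by means of
Eqs.~(\ref{smooth}) and (\ref{theta}), gives
\[
\int_{z_*}^z\Big(G+\frac{D\langle X\rangle-C}{z'}\Big)dz'\le E(z)-E(z_*)
\le\int_{z_*}^z\Big(G+\frac{Ce}{z'}\Big)dz' .
\]
If $G_\infty$ is finite, summation of Eq.~(\ref{rec}) shows that
$\int^\infty e\,z^{-1-\epsilon/4}dz<\infty$. So $E/z\to G_\infty$, whether
$G_\infty$ is finite or not. The lower bound also gives
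$\int_{z/2}^z\langle X\rangle dz'=O(z(E+z))$. Averaging Eq.~(\ref{slow}) with
$L=z^{1/4}$ then yields $\langle X(z)\rangle=O(z^{3/4}(E+z))$. Hence the
difference $2sp$ between $t$ and $\tilde t$ is negligible, and
$\langle A\rangle/z^2\to2G_\infty$. Since
$dQ=J(1+2s')dz+2J\,dW_0+\sum_j[\sigma_j]dW_j$, one has
$\langle Q^2\rangle/z^2\to J^2$. Thus
\begin{equation}\label{limit}
\lim_{z\to\infty}\frac{\langle T^2\rangle}{z^2}=\frac{2G_\infty}{P}-\frac{J^2}{P^2}.
\end{equation}

It remains to show that this limit is not zero. The constants in
Eq.~(\ref{mono}) depend neither on the input nor on the origin of $z$. One may
therefore replace $z$ by $z+L$ in the definition of ${\cal G}$, and condition on
any event determined by the noise up to a distance $\beta$. Choose $\beta$ small.
Since $|X_z|\le CK^3$, every realization has $K\le2K(0)$ on $[0,\beta]$, and
$X(\beta)=X(0)+O(\beta)$. Here and in the next paragraph the implied constants
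may depend on the input, but not on $L$ or $\beta$.

By the Cameron--Martin theorem there is an equivalent probability measure under
which $W_0$ has drift $L/(2\beta)$ on $[0,\beta]$. Put
$S=z/2+s(z)+Lz/(2\beta)$. Under this measure Eq.~(\ref{ito}) gives, for large $L$,
\[
\partial_z\langle\|(t-2Sp)\Psi\|^2\rangle
=\langle4DX+MP+2ScY+4S^2X_z\rangle=O(L^2).
\]
At $z=\beta$ one has $(\beta+L)p-\tilde t=2Sp-t$. Consequently the new average of
$2{\cal G}(\beta)$ is at least $X(0)-O(\beta+L^{-2})$. The strict
Cauchy--Schwarz inequality shows that $a=X(0)-J^2/P$ is positive. For small
$\beta$ and large $L$, the event
${\cal B}=\{2{\cal G}(\beta)>X(0)-a/4\}$ thus has positive probability under the
new measure, and hence under the original one.

Apply Eqs.~(\ref{mono}) and (\ref{limit}) conditionally on ${\cal B}$, with
$z_*=L+\beta$. Since ${\cal G}(\beta)\le2K^2(0)$, the error in Eq.~(\ref{mono})
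is below $a/8$ for large $L$. The conditional limit of
$\langle T^2\rangle/z^2$ is then at least $a/(2P)$. As $T^2\ge0$ on the
complement of ${\cal B}$,
\[
\lim_{z\to\infty}\frac{\langle T^2\rangle}{z^2}\ge
{\rm Prob}({\cal B})\,\frac{a}{2P}>0,
\]
which completes the proof of Eq.~(\ref{main}).

The last estimate uses a rare fluctuation of dispersion and serves only to prove
positivity. Quantitative information is contained in Eqs.~(\ref{mono}) and
(\ref{limit}). They bound the limit from below by moments of the pulse at any
single large distance $z_*$, with an error that vanishes as a power of $z_*$. The
assumption $D>0$ cannot simply be dropped, because without disorder a soliton
keeps its width.

Note that Eq.~(\ref{main}) concerns the ensemble average. It is not proved here
that the limit is finite, or that almost every realization broadens
ballistically. A nontrivial dispersion map with exactly zero average, and a fiber
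with PMD as the only source of disorder, are also not covered.

In conclusion, for nonzero average dispersion the averaged square of the pulse
width grows at least quadratically with distance, regardless of the pulse
amplitude and of the strength of dispersion management. For a dispersion-shifted
fiber with zero average dispersion, Eq.~(\ref{cubic}) strengthens the known
diffusive bound by an explicit nonlinear term which survives in the absence of
PMD.

\begin{thebibliography}{99}
\bibitem{GT} I. Gabitov and S. K. Turitsyn, Opt. Lett. {\bf 21}, 327 (1996).
\bibitem{ACF} F. Kh. Abdullaev, J. G. Caputo, and N. Flytzanis, Phys. Rev. E {\bf 50}, 1552 (1994).
\bibitem{LK} T. I. Lakoba and D. J. Kaup, Phys. Rev. E {\bf 56}, 6147 (1997).
\bibitem{CGM} M. Chertkov, I. Gabitov, and J. Moeser, Proc. Natl. Acad. Sci. USA {\bf 98}, 14208 (2001).
\bibitem{ANB} F. Kh. Abdullaev, D. V. Navotny, and B. B. Baizakov, arXiv:nlin/0405017.
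\bibitem{dBD} A. de Bouard and A. Debussche, J. Funct. Anal. {\bf 259}, 1300 (2010).
\bibitem{DT} A. Debussche and Y. Tsutsumi, arXiv:1010.4011.
\bibitem{dBG} A. de Bouard and M. Gazeau, arXiv:1105.4048.
\bibitem{DGM} S. Dumont, O. Goubet, and Y. Mammeri, Discrete Contin. Dyn. Syst. Ser. S {\bf 14}, 2877 (2021).
\bibitem{L} P. M. Lushnikov, arXiv:nlin/0410056.
\bibitem{Graf} G. M. Graf, Commun. Math. Phys. {\bf 132}, 73 (1990).
\bibitem{Der} J. Derezi\'nski, Ann. of Math. {\bf 138}, 427 (1993).
\bibitem{Caz} T. Cazenave, {\it Semilinear Schr\"odinger Equations} (AMS, Providence, 2003).
\bibitem{OT} T. Ozawa and Y. Tsutsumi, Differential Integral Equations {\bf 11}, 201 (1998).
\end{thebibliography}

\end{document}
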